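\documentclass[onecolumn,10pt,aps,prd,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Non-Hawking detailed balance in the two-branch response of a detector
falling into a Schwarzschild--MOG black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the response of a two-level detector that falls from rest at infinity into a Schwarzschild--MOG black hole and couples to a global scalar mode. In a near-horizon approximation, Lobos and Rodulfo wrote its detailed-balance ratio as an outgoing ratio times a two-branch factor, which they left unevaluated. We determine both factors at high mode frequency $\nu$ from the exact trajectory and the exact radial equation, with error estimates. For every MOG parameter $\alpha>0$, the reflected branch dominates excitation, uniformly in the detector gap $\omega$. The two-branch factor grows like the inverse Boltzmann factor of the inner horizon. For $\omega/\nu\geq\lambda_0>1$, the full ratio therefore decays as $\exp[-8\pi G_{\rm N}(1+\alpha)M\nu]$, more slowly than the Hawking factor, and we give its prefactor in closed form. The outgoing ratio, which describes the quanta that reach infinity, keeps the Hawking exponent at finite $\omega/\nu$. Its prefactor is fixed by two Doppler resonances, one of them on the trajectory continued behind the horizon. At fixed frequency and large gap, the full ratio becomes a periodic function of $\ln\omega$ and tends to the Hawking value only if the reflection amplitude vanishes.
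\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A particle detector assigns a temperature to a field mode through the ratio of two transition probabilities. Near a black hole, this ratio can depend on the worldline, the switching, and the chosen mode, as well as on the horizon that sets the Hawking temperature \cite{Hawking,Unruh}. Horizon-brightened acceleration radiation (HBAR) is a case in which the horizon appears to decide the answer alone. An infalling atom with a large gap emits into an outgoing wave and absorbs from it in the ratio $e^{-2\pi\nu/\kappa}$, where $\nu$ is the Killing frequency and $\kappa$ is the surface gravity \cite{Scully,Camblong}.

Recent work has tested the approximations behind this law. Corrections to the outgoing response have been derived by expanding about the horizon \cite{Curvature,Pantig,LobosPantig}, and ratios for an outgoing solution have been tested numerically \cite{Uktamov}. A cavity with both walls outside the horizon has been shown to have no thermal large-gap limit \cite{LobosPantig}.

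The closest work is that of Lobos and Rodulfo \cite{LR}, who studied a gated detector in the Schwarzschild solution of modified gravity (MOG) \cite{Moffat}. They emphasized that a mode with no incoming wave at infinity has a reflected branch near the horizon. To leading near-horizon order they obtained
\begin{equation}
\mathcal R_{\rm full}=\mathcal R_{\rm out}\,
\frac{|1+q_{\rm exc}|^2}{|1+q_{\rm abs}|^2},
\label{eq:factorization}
\end{equation}
where $q_{\rm exc}$ and $q_{\rm abs}$ compare the reflected and outgoing amplitudes. Hawking balance follows if near-horizon, adiabatic, and high-gap conditions hold and both $q$'s are small. The last condition depends on the scattering problem, which was left open.

Reflection is exponentially weak at high frequency, so one might expect the last condition to hold there. We show that it fails for every positive MOG parameter $\alpha$, whatever the gap $\omega$. Let $\beta_{\rm H}=2\pi/\kappa$, and let $\beta_-=2\pi/\kappa_-$ be the same quantity for the inner horizon. For $\nu\to\infty$ at fixed $\omega/\nu>\max(1,\frac12\sqrt{1+\alpha})$, we prove
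\begin{equation}
\mathcal R_{\rm out}\sim C_{\rm out}\,e^{-\beta_{\rm H}\nu},
\qquad
\mathcal R_{\rm full}\sim\frac{C_{\rm full}}{\nu^{2p+1}}\,e^{-\beta_*\nu},
\qquad
\beta_*=\beta_{\rm H}-\beta_-=8\pi G_{\rm N}(1+\alpha)M.
\label{eq:summary}
\end{equation}
Here $p$ is the order to which the gate vanishes at the horizon, and both constants are explicit. The formula for $\mathcal R_{\rm full}$ is uniform for $\omega/\nu\geq\lambda_0>1$, so raising the gap does not restore the Hawking exponent. None of the four conditions above is assumed.

The model is taken from Ref.~\cite{LR}. One other ingredient is known. Basha, Itzhaki, and Liram found in the Born approximation that a metric of this form has reflection amplitude proportional to $e^{-\beta_*\nu/2}$ \cite{Basha}. Chakravarty and Jain obtained the prefactor by matching, without a remainder bound \cite{CJ}. We add the error estimate that our argument needs. The new results are the detector amplitudes, and in particular the proof that the reflected wave outweighs everything the outgoing branch emits along the whole trajectory.

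Section~\ref{sec:background} defines the exact amplitudes. Section~\ref{sec:complex} continues the trajectory to complex radius, and Sec.~\ref{sec:scalar} estimates the scalar mode there. Section~\ref{sec:response} derives Eq.~\eqref{eq:summary}. Section~\ref{sec:limits} treats the Schwarzschild, weak-MOG, and fixed-frequency limits. Section~\ref{sec:discussion} discusses the interpretation and scope.

\section{Schwarzschild--MOG background and exact amplitudes}
\label{sec:background}

We set $c=G_{\rm N}M=1$ and write $s=\sqrt{1+\alpha}$, with $\alpha\geq0$. The metric is static and spherical, with $-g_{tt}=g^{rr}=f$ and
\begin{equation}
f=\frac{(r-r_+)(r-r_-)}{r^2},
\qquad
r_\pm=s(s\pm1),
\qquad
\kappa_\pm^{-1}=s(s\pm1)^2,
\qquad
\kappa\equiv\kappa_+ .
\end{equation}
Thus $\beta_*=\beta_{\rm H}-\beta_-=8\pi s^2$. We denote the tortoise coordinate by
\begin{equation}
z=r+\frac1{2\kappa}\ln\frac{r-r_+}{r_+}
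-\frac1{2\kappa_-}\ln\frac{r-r_-}{r_-},
\label{eq:tortoise}
\end{equation}
with the last term absent for $\alpha=0$. Subscripts $z$ and $w$ below denote derivatives.

The detector carries the standard MOG charge and starts from rest at infinity. Its worldline obeys \cite{LR}
\begin{equation}
\frac{\dd t}{\dd\tau}=\frac Uf,
\qquad
\frac{\dd r}{\dd\tau}=-Q,
\qquad
U=1-\frac\alpha r,
\qquad
Q=\sqrt{U^2-f}=\frac wr,
\qquad
w\equiv\sqrt{2r-\alpha}.
\end{equation}
The horizons lie at $w=s\pm1$, and $f=1-s^2Q^2$. Put $u=t-z$ and $v=t+z$, and choose $\tau=v=0$ at the horizon crossing. With a real constant $\tau_0$,
\begin{equation}
\tau=\tau_0-\frac{w^3}6-\frac{\alpha w}2,
\qquad
u_z=v_z-2=-g,
\qquad
g\equiv1+\frac UQ=1+\frac12\left(w-\frac\alpha w\right).
\label{eq:trajectory}
\end{equation}
The redshift $D=\dd\tau/\dd u=U-Q$ satisfies
\begin{equation}
D=\frac{w^2-2w-\alpha}{w^2+\alpha},
\qquad
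\tau_z=-\frac fQ=-gD,
\qquad
D_z=kgD,
\qquad
k\equiv\frac{w^2+2\alpha w-\alpha}{2r^3}.
\label{eq:redshift}
\end{equation}
The function $k$ is positive for $w\geq1$ and equals $\kappa$ at $r_+$. Both $\tau$ and $v$ are analytic in $x=r-r_+$ near the horizon, where $U=Q=1/s$ gives
\begin{equation}
\tau=-sx+\order(x^2),
\qquad
v=\frac s2\,\tau+\order(x^2).
\label{eq:endpoint}
\end{equation}

A massless scalar mode $e^{-i\nu t}Y_{\ell m}\psi/r$ solves
\begin{equation}
\psi_{zz}+(\nu^2-V)\psi=0,
\qquad
V=\frac{r_{zz}}r+\frac{\ell(\ell+1)f}{r^2},
\qquad
r_{zz}=ff'.
\label{eq:radial}
\end{equation}
Let $\psi_{\rm o}=e^{i\nu z}b_{\rm o}$ and $\psi_{\rm i}=e^{-i\nu z}b_{\rm i}$ be the exact solutions with $b_{\rm o,i}\to1$ as $z\to-\infty$. The channel of Ref.~\cite{LR} is the solution $\psi_\infty$ that approaches $e^{i\nu z}$ as $z\to+\infty$. Its decomposition defines the reflection amplitude $R_\nu$:
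\begin{equation}
\psi_\infty=A^{\rm o}\psi_{\rm o}+A^{\rm i}\psi_{\rm i},
\qquad
|A^{\rm o}|^2-|A^{\rm i}|^2=1,
\qquad
R_\nu=A^{\rm i}/A^{\rm o}.
\end{equation}
Reference~\cite{LR} takes $\ell=0$. We allow any fixed $\ell$.

The monopole coupling $g_{\rm c}$ acts in the exterior and is multiplied by the gate $\chi=(x/L)^pe^{-x/L}$. Here $p\geq0$ is an integer, $n\equiv p+1$, and $L>0$ is arbitrary. Define
\begin{equation}
J_{\rm o}(\omega)=\int_{\mathbb R}\mathcal A\,b_{\rm o}\,
e^{i(\omega\tau-\nu u)}\dd z,
\qquad
J_{\rm i}(\omega)=\int_{\mathbb R}\mathcal A\,b_{\rm i}\,
e^{i(\omega\tau-\nu v)}\dd z,
\qquad
\mathcal A=\frac{\chi gD}r .
\label{eq:integrals}
\end{equation}
First-order perturbation theory gives the densities for excitation with emission from the Boulware vacuum and for excitation by absorption,
\begin{equation}
\frac{\dd P_{\rm exc}}{\dd\nu}=\mathcal K_\nu|I(-\omega)|^2,
\qquad
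\frac{\dd P_{\rm abs}}{\dd\nu}=\mathcal K_\nu|I(\omega)|^2,
\qquad
I=J_{\rm o}+R_\nu J_{\rm i}.
\end{equation}
The factor $\mathcal K_\nu=|g_{\rm c}\mathcal T_{\rm f}Y_{\ell m}|^2/(4\pi\hbar^2\nu)$ contains the frequency filter $\mathcal T_{\rm f}$. It cancels from
\begin{equation}
\mathcal R_{\rm full}=\left|\frac{I(-\omega)}{I(\omega)}\right|^2,
\qquad
\mathcal R_{\rm out}=\left|\frac{J_{\rm o}(-\omega)}{J_{\rm o}(\omega)}\right|^2,
\qquad
q_{\rm exc,abs}=\frac{R_\nu J_{\rm i}(\mp\omega)}{J_{\rm o}(\mp\omega)}.
\end{equation}
With these definitions Eq.~\eqref{eq:factorization} is an identity. In all estimates, $\alpha$, $\ell$, $p$, and $L$ are fixed, and $c$ and $C$ denote positive constants that may depend on them.

\section{Complex continuation of the MOG-forced trajectory}
\label{sec:complex}

The excitation amplitudes are exponentially small, so we evaluate them on complex contours. The functions $z$, $w$, $\tau$, $u$, and $v$ are holomorphic for $\im r>0$, and $w$ then lies in the open first quadrant. Define
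\begin{equation}
h=\frac{\beta_*}4,
\qquad
h_+=\frac{\beta_{\rm H}}4,
\qquad
\mathcal S=\{0<\im z<h_+\}\setminus\bigl(ih+[0,\infty)\bigr).
\end{equation}
Equation~\eqref{eq:tortoise} gives $z(0)=ih$, and $\im z=h_+$ for $r_-<r<r_+$. The inequality $h<h_+$, which holds exactly when $\alpha>0$, is the source of the effect.

The inverse $r(z)$ extends holomorphically to $\mathcal S$, with $\im r>0$. To see this, note that $e^{2\kappa z}$ is a local coordinate at $r_+$. On a left half-plane,
\begin{equation}
x=x_0e^{2\kappa z}\left[1+\order(e^{2\kappa z})\right],
\qquad x_0>0.
\label{eq:leftend}
\end{equation}
A horizontal line in $\mathcal S$ is therefore an orbit of $\dd r/\dd z=f(r)$ that leaves $r_+$ at the angle $2\kappa\im z\in(0,\pi)$. The real $r$ axis is invariant, and $f$ is bounded outside any neighborhood of $r=0$. The orbit thus stays in the upper half-plane and continues unless it reaches $r=0$, which requires $z=ih$. For the same reason, $|r|$ is bounded below outside any neighborhood of $ih$. For large $\re z$ and $0\leq\im z<h$, the identity theorem identifies $r(z)$ with the inverse of Eq.~\eqref{eq:tortoise} near infinity. Hence $r\sim z$ and $\im r\to\im z$ there.

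The strip $0<\im z<h$ maps into the sector $0<\arg r<2\pi/3$. Indeed, on the ray $r=\rho e^{2\pi i/3}$,
\begin{equation}
\frac{\dd}{\dd\rho}\im z=\rho^2\im\frac1{r^2-2s^2r+\alpha s^2}>0 .
\end{equation}
So $\im z>h$ on this ray, and an orbit with $\im z<h$ cannot cross it. Conversely, every point of the sector with $0<\im z<h$ belongs to $r(\mathcal S)$. Its backward orbit stays in the sector, where $\re z\to-\infty$ at fixed $\im z$ forces $r\to r_+$.

This fixes the behavior at the tip of the slit. Put $\zeta=z-ih$. Near $r=0$ one has $\zeta\simeq r^3/(3r_+r_-)$ for $\alpha>0$ and $\zeta\simeq-r^2/4$ for $\alpha=0$. Small points $r=i\rho$ and $r=\rho e^{i\pi/4}$, respectively, lie in the sector and have $0<\im z<h$. They select the convergent Puiseux series
\begin{equation}
r=\begin{cases}
(3r_+r_-\zeta)^{1/3}\left[1+\order(\zeta^{1/3})\right],
\quad 0<\arg\zeta<2\pi, & \alpha>0,\\[2pt]
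2(-\zeta)^{1/2}\left[1+\order(\zeta^{1/2})\right], & \alpha=0.
\end{cases}
\label{eq:puiseux}
\end{equation}
The lower side of the slit maps to an orbit $\mathcal C$ from $0$ to infinity. For $\alpha>0$, the upper side maps to $(0,r_-)$. The region $r(\mathcal S)$ is thus bounded by $\mathcal C$ and the half-line $[0,\infty)$.

We need three sign properties. First, write $w=\xi+i\eta$. In the sector, $\eta^2-\xi^2-\alpha<2\xi\eta/\sqrt3\leq\xi^2+\eta^2/3$, so $\eta^2<3\xi^2+3\alpha/2$. Equation~\eqref{eq:trajectory} then gives
\begin{equation}
\im\tau=-\frac\eta6\left(3\xi^2-\eta^2+3\alpha\right)<0
\qquad(0<\im z<h).
\label{eq:signtau}
\end{equation}
Moreover, $\im\tau\to-\infty$ at the right end of each such line.

Second, $w-\alpha/w$ has positive imaginary part. Along a horizontal line, therefore,
\begin{equation}
\frac{\partial\im u}{\partial\re z}
=\frac{\partial\im v}{\partial\re z}=-\im g<0 .
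\label{eq:signv}
\end{equation}
Since $v\to0$ at the left end, $\im v<0$ throughout $\mathcal S$.

Third, consider points with $|w|^2>\alpha$, that is, outside the disk $|r-\alpha/2|\leq\alpha/2$. There $1/Q=(w+\alpha/w)/2$ lies in the open first quadrant, and
\begin{equation}
\im\tau_z=-\im\left(Q^{-1}-s^2Q\right)<0,
\qquad
\im r_z=-s^2\im Q^2>0 .
\label{eq:signdisk}
\end{equation}
After leaving the origin, $\mathcal C$ never meets this disk. This is immediate for $\alpha=0$. For $\alpha>0$, the orbit starts in the second quadrant. It can first reach the imaginary axis only where $\re f(iy)=1-\alpha s^2/y^2\geq0$, which is at a height $y>\alpha/2$. By Eq.~\eqref{eq:signdisk}, its height keeps increasing afterwards. Hence both $\im u$ and $\im\tau$ decrease along $\mathcal C$.

\section{Global scalar channel and reflection amplitude}
\label{sec:scalar}

The mode factors obey Volterra equations along horizontal rays,
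\begin{equation}
b_{\rm o,i}(z)=1+\int_0^\infty\frac{\sin\nu y}\nu\,
e^{\mp i\nu y}\,V(z-y)\,b_{\rm o,i}(z-y)\,\dd y .
\end{equation}
The kernel is bounded by $|V|/\nu$. Iteration converges to holomorphic functions that satisfy
\begin{equation}
|b_{\rm o,i}(z)-1|\leq
\exp\left(\frac1\nu\int_0^\infty|V(z-y)|\,\dd y\right)-1 .
\label{eq:volterra}
\end{equation}
The potential is $\order(x)$ at the left end and $\order(z^{-2})$ at the right end below the slit. For $\nu\geq1$, it follows that $b_{\rm o,i}=1+\order(x/\nu)$ on a left half-plane, where they are analytic in $x$. Also $b_{\rm o,i}=1+\order(1/\nu)$ on compact subsets of $\mathcal S$ and, using Schwarz reflection of $r(z)$, on each strip $|\im z|\leq h-\delta$. By Cauchy's estimates, their derivatives on the real axis are $\order(1/\nu)$.

For $R_\nu$ we use the Bessel reduction at the singularity \cite{MotlNeitzke,CJ}. Equations~\eqref{eq:radial} and \eqref{eq:puiseux} give
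\begin{equation}
V=\frac{j^2-1/4}{\zeta^2}+\order(|\zeta|^{\mu-2}),
\qquad
(j,\mu)=\begin{cases}(1/6,\,2/3),&\alpha>0,\\(0,\,1/2),&\alpha=0.\end{cases}
\end{equation}
No $\zeta^{-5/3}$ term occurs for $\alpha>0$, because $\zeta^{1/3}$ and $\zeta^{2/3}$ both solve $r_{zz}=-2r/(9\zeta^2)$.

Restrict Eq.~\eqref{eq:radial} to the line $\im z=h-1/\nu$ and put $Z=\nu\zeta\in\mathbb R-i$. The rescaled potential $V/\nu^2$ differs from $(j^2-1/4)/Z^2$ in the $L^1$ norm by
\begin{equation}
\frac1\nu\int\left|V-\frac{j^2-1/4}{\zeta^2}\right|\dd\re z
=\order(\nu^{-\mu}).
\end{equation}
The Volterra equation from $+\infty$ continues $\psi_\infty$ to this line with its asymptotic form unchanged. Thus $e^{\nu h}\psi_\infty$ approaches $e^{iZ}$ on the right and $A^{\rm o}e^{iZ}+A^{\rm i}e^{2\nu h}e^{-iZ}$ on the left.

The $m$th term in the Volterra series for either coefficient is $m$-linear in the potential. On a bounded subset of $L^1$, its Lipschitz constant is at most $C^m/(m-1)!$. Both coefficients therefore differ by $\order(\nu^{-\mu})$ from those of the inverse-square problem, whose solution is $\sqrt{\pi Z/2}\,e^{i\pi(2j+1)/4}H_j^{(1)}(Z)$. The identity \cite{DLMF}
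\begin{equation}
H_j^{(1)}(\rho e^{-i\pi})=2\cos(\pi j)H_j^{(1)}(\rho)+e^{-i\pi j}H_j^{(2)}(\rho)
\end{equation}
shows that this solution approaches $e^{iZ}-2i\cos(\pi j)e^{-iZ}$ on the left. Consequently,
\begin{equation}
R_\nu=-2i\cos(\pi j)\,e^{-\beta_*\nu/2}\left[1+\order(\nu^{-\mu})\right].
\label{eq:reflection}
\end{equation}
The moduli of the prefactors, $\sqrt3$ for $\alpha>0$ and $2$ for $\alpha=0$, are those of Ref.~\cite{CJ}.

\section{Finite-gap response and detailed balance}
\label{sec:response}

We now evaluate the four integrals in Eq.~\eqref{eq:integrals} as $\nu\to\infty$, beginning with excitation. Set
\begin{equation}
\Omega=\omega+\frac{s\nu}2,
\qquad
N_p=\frac1{r_+(sL)^p}.
\end{equation}
Fix a closed subinterval of $0<\im z<h_+$. By Eqs.~\eqref{eq:endpoint} and \eqref{eq:leftend}, there is an $X>0$ such that, on this subinterval,
\begin{equation}
\im\tau\leq-c|x|,
\qquad
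\im v\leq-c|x|
\qquad(\re z\leq-X).
\label{eq:leftdecay}
\end{equation}
The contour shifts below produce no end contributions. The exponentials and mode factors are bounded at the ends of the regions swept out, while $\mathcal A$ decays exponentially there.

For $J_{\rm i}(-\omega)$, move the contour to $\im z=h/2$. Equations~\eqref{eq:signtau} and \eqref{eq:signv} bound the part with $\re z\geq-X$ by $Ce^{-c\Omega}$. On the rest we use $\sigma=-\tau$, which runs from $0$ within a closed subsector of the upper half-plane. The integrand is $N_p\sigma^p[1+\order(\sigma)]\exp[i\Omega\sigma+\order(\nu\sigma^2)]$. Since $\nu\leq2\Omega$, dropping both corrections changes the integral by at most
\begin{equation}
C\int_0^\infty y^p\,(y+\nu y^2)\,e^{-c\Omega y}\,\dd y=\order(\Omega^{-n-1}).
\end{equation}
Thus, uniformly in $\omega\geq0$,
\begin{equation}
J_{\rm i}(-\omega)=N_p\,p!\,(-i\Omega)^{-n}\left[1+\order(\Omega^{-1})\right].
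\label{eq:Jiexc}
\end{equation}

For $J_{\rm o}(-\omega)$, the exponential has modulus
\begin{equation}
\left|e^{-i(\omega\tau+\nu u)}\right|
=\exp\left(\omega\im\tau+\nu\im v-2\nu\im z\right).
\label{eq:modulus}
\end{equation}
Suppose $\alpha>0$, and choose $X$ for the interval $h/2\leq\im z\leq(h+h_+)/2$. On the segment $\re z=-X$ we have $\im v\leq-c_1$ for some $c_1>0$. Then choose
\begin{equation}
0<\delta<\min\left(\frac{c_1}4,\ \frac h2,\ \frac{h_+-h}2\right).
\end{equation}
Take a contour that comes from $-\infty$ at height $h+\delta$, descends along $\re z=-X$, and goes to $+\infty$ at height $h-\delta$. It lies in $\mathcal S$, and $b_{\rm o}$ is bounded on it by Eq.~\eqref{eq:volterra}.

By Eq.~\eqref{eq:leftdecay}, the first piece contributes $\order(\Omega^{-n}e^{-2(h+\delta)\nu})$. On the other two pieces, Eq.~\eqref{eq:signv} gives $\im v\leq-c_1$, and Eqs.~\eqref{eq:signtau} and \eqref{eq:leftdecay} give $\im\tau\leq-c_2<0$. There the modulus \eqref{eq:modulus} is at most $e^{-2(h+\delta)\nu}e^{-c_2\omega-(c_1-4\delta)\nu}$, and $\mathcal A$ is integrable. Hence
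\begin{equation}
|J_{\rm o}(-\omega)|\leq C\,\Omega^{-n}e^{-\beta_*\nu/2}e^{-2\delta\nu}.
\label{eq:Jobound}
\end{equation}

Equations~\eqref{eq:reflection}, \eqref{eq:Jiexc}, and \eqref{eq:Jobound} give the first main result. For $\alpha>0$ and $\nu\to\infty$, uniformly in $\omega\geq0$,
\begin{equation}
|q_{\rm exc}|\geq c\,e^{2\delta\nu},
\qquad
\frac{\dd P_{\rm exc}}{\dd\nu}
=\mathcal K_\nu\,
\frac{3\,(p!\,N_p)^2}{(\omega+s\nu/2)^{2p+2}}\,
e^{-\beta_*\nu}\left[1+\order(\nu^{-2/3})\right].
\label{eq:mainexc}
\end{equation}

We turn to absorption. Let $\lambda=\omega/\nu>1$. The detector sees the outgoing wave at frequency $\nu/D$, so the resonance conditions for absorption and excitation are $D=1/\lambda$ and $D=-1/\lambda$. Their positive roots, and the weight that they will carry, are
\begin{equation}
w_{\rm abs,exc}=\frac{\lambda+\sqrt{\lambda^2+\alpha(\lambda^2-1)}}{\lambda\mp1},
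\qquad
\Sigma(w)=\frac{\chi^2}{kr^2}
=\frac{(w^2+\alpha)\,\chi^2}{w^2+2\alpha w-\alpha}.
\label{eq:resonances}
\end{equation}
The absorption resonance lies in the exterior, at a point $z_{\rm a}$. At the excitation resonance $x<0$, and $\chi$ means the analytic expression $(x/L)^pe^{-x/L}$.

The phase of $J_{\rm o}(\omega)$ is $\nu\phi$, where $\phi=\lambda\tau-u$. From Eq.~\eqref{eq:redshift},
\begin{equation}
\phi_z=g\,(1-\lambda D),
\qquad
\phi_{zz}(z_{\rm a})=-g^2k .
\end{equation}
On the real axis, $g\geq2$ and $D$ increases from $0$ to $1$. The explicit formulas and Sec.~\ref{sec:scalar} give, for every $m\geq0$,
\begin{equation}
|\partial_z^mg|\leq C_mg,
\qquad
|\partial_z^mD|\leq C_mD,
\qquad
|\partial_z^m(\mathcal Ab_{\rm o,i})|\leq C_mD^ne^{-x/2L}.
\end{equation}
Let $\lambda\geq\lambda_0>1$. Then $z_{\rm a}$ is bounded above, so $\partial_z\ln D=kg$ lies between two positive constants for $z\leq z_{\rm a}+1$.

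Split the integral with a smooth cutoff that equals one for $|z-z_{\rm a}|\leq1/2$ and vanishes for $|z-z_{\rm a}|\geq1$. In the outer part, $|\phi_z|\geq cg(1+\lambda D)$ and $|\partial_z^m\phi_z|\leq C_m|\phi_z|$. Integrating by parts $n+1$ times bounds this part by
\begin{equation}
\frac C{\nu^{n+1}}\int_{\mathbb R}
\frac{D^ne^{-x/2L}}{(1+\lambda D)^{n+1}}\,\dd z
=\order(\nu^{-n-1}\lambda^{-n}).
\label{eq:parts}
\end{equation}
In the inner part, $\phi-\phi(z_{\rm a})$ and $\lambda^n\mathcal Ab_{\rm o}$ have derivatives of all orders bounded independently of $\lambda$ and $\nu$. In addition, $|\phi_z|\geq c|z-z_{\rm a}|$ and $\lambda^n\mathcal A(z_{\rm a})\geq c$. Under these conditions the stationary-phase formula $|J_{\rm o}|^2\simeq2\pi\mathcal A^2/(\nu|\phi_{zz}|)$ has a uniform relative error $\order(1/\nu)$ \cite{Hormander}. Hence
\begin{equation}
|J_{\rm o}(\omega)|^2=\frac{2\pi\nu}{\omega^2}\,\Sigma(w_{\rm abs})
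\left[1+\order(\nu^{-1})\right]
\qquad(\lambda\geq\lambda_0).
\label{eq:Joabs}
\end{equation}

The reflected absorption integral obeys $J_{\rm i}(\omega)=\order(\lambda^{-n})$. For bounded $\lambda$, this follows from the integrability of $\mathcal A$. For large $\lambda$, the region $z\leq z_{\rm a}+1$ contributes $\order(\lambda^{-n})$ in absolute value. On $z\geq z_{\rm a}$, the phase derivative is $-\nu gD[\lambda-(U+Q)^{-1}]$, and $(U+Q)^{-1}$ is bounded together with its derivatives. The estimate \eqref{eq:parts} therefore applies again. It follows that $q_{\rm abs}=\order(\nu^{1/2}e^{-\beta_*\nu/2})$.

Dividing Eq.~\eqref{eq:mainexc} by the absorption density gives the second main result. For $\alpha>0$ and $\nu\to\infty$, uniformly for $\omega/\nu\geq\lambda_0>1$,
\begin{equation}
\mathcal R_{\rm full}
=\frac{3\,(p!\,N_p)^2\,\lambda^2}
{2\pi\,(\lambda+s/2)^{2p+2}\,\Sigma(w_{\rm abs})}\,
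\frac{e^{-\beta_*\nu}}{\nu^{2p+1}}
\left[1+\order(\nu^{-2/3})\right].
\label{eq:mainfull}
\end{equation}

It remains to sharpen the bound \eqref{eq:Jobound} to an asymptotic formula. Let $\alpha\geq0$ and fix $\lambda>\max(1,s/2)$. The function $D$ increases for $w\geq1$ and equals $-1$ at $w=1$. For $s>2$, it equals $-2/s$ at $w=s-1$. Thus $\max(1,s-1)<w_{\rm exc}<s+1$. The excitation resonance lies between the horizons, at a point $z_{\rm e}$ on the top edge of $\mathcal S$, and $g$ and $k$ are positive from there to $r_+$. Define
\begin{equation}
F=u+\lambda\tau,
\qquad
H=\im F+2h_+,
\qquad
|e^{-i\nu F}|=e^{-\beta_{\rm H}\nu/2}e^{\nu H}.
\end{equation}
The derivatives are
\begin{equation}
F_w=-r\left(\lambda+D^{-1}\right),
\qquad
F_z=-g(1+\lambda D),
\qquad
F_{zz}(z_{\rm e})=g^2k>0 .
\end{equation}
Both roots of $D=-1/\lambda$ are real in $w$, so $F$ has no critical point with $\im r>0$. We construct a contour through $z_{\rm e}$ on which $H$ is negative everywhere else.

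Consider $H$ on the boundary of $r(\mathcal S)$. It equals $2h_+$ for $r>r_+$. Near $r_+$, Eq.~\eqref{eq:endpoint} gives $H=2(h_+-\im z)+o(1)\geq o(1)$. On $\alpha/2\leq r<r_+$ it vanishes, because $F_w$ is real and regular for $0\leq w<s+1$. On $0\leq r<\alpha/2$ we have $w=i\eta$ with $0<\eta\leq\sqrt\alpha$, and
\begin{equation}
\frac{\partial H}{\partial\eta}=-r\left(\lambda+\re D^{-1}\right),
\qquad
|D^{-1}|=\frac{\alpha-\eta^2}{|\alpha+\eta^2+2i\eta|}\leq1 .
\end{equation}
Hence $H<0$ on this interval. By Sec.~\ref{sec:complex}, $H$ then decreases strictly along $\mathcal C$. So $H<0$ on the connected boundary arc $\mathcal E=[0,\alpha/2)\cup\mathcal C$, with the origin excluded if $\alpha=0$.

Follow the steepest-descent curve that enters $\mathcal S$ from $z_{\rm e}$ at the angle $-\pi/4$. Along it $\re F$ is constant and $H$ decreases from zero. It cannot return to $[\alpha/2,\infty)$, where the limiting values of $H$ are nonnegative. It cannot run to infinity in $r(\mathcal S)$, where $\re F\to-\infty$. Since it meets no critical point, it must approach a point of $\mathcal E$.

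Leave the curve shortly before that point and run alongside $\mathcal E$, inside $r(\mathcal S)$, close enough that $H$ stays negative. Far to the right, join a line $\im z=h-\delta'$ with small $\delta'>0$. On that line $H$ keeps decreasing, by Eqs.~\eqref{eq:signv} and \eqref{eq:signdisk}. This is the right half of the contour.

For the left half, note that $r(z)$ and the estimate \eqref{eq:volterra} extend to a thin strip around the top edge, from $-\infty$ to slightly beyond $z_{\rm e}$. To the left of $z_{\rm e}$ on this edge, $\partial H/\partial\im z=-g(1+\lambda D)$ is negative and tends to $-2$. A half-line slightly above the edge therefore has $H\leq-c$. We join it to $z_{\rm e}$ along the descent direction $\arg(z-z_{\rm e})=3\pi/4$.

The domain is simply connected, so the real axis can be deformed into this contour. On it $b_{\rm o}=1+\order(1/\nu)$, $\mathcal A$ is integrable, and $H\leq-c$ outside any given neighborhood of $z_{\rm e}$. The saddle-point formula yields
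\begin{equation}
|J_{\rm o}(-\omega)|^2=\frac{2\pi\nu}{\omega^2}\,\Sigma(w_{\rm exc})\,
e^{-\beta_{\rm H}\nu}\left[1+\order(\nu^{-1})\right].
\label{eq:Joexc}
\end{equation}
The exponential comes from a half-turn around the horizon, as in the Damour--Ruffini argument \cite{DamourRuffini}. The contour shows that no other part of the trajectory competes with it.

Equations~\eqref{eq:Joabs} and \eqref{eq:Joexc} give the third main result. For $\alpha\geq0$ and $\nu\to\infty$ at fixed $\lambda>\max(1,s/2)$,
\begin{equation}
\mathcal R_{\rm out}=\frac{\Sigma(w_{\rm exc})}{\Sigma(w_{\rm abs})}\,
e^{-\beta_{\rm H}\nu}\left[1+\order(\nu^{-1})\right].
\label{eq:mainout}
\end{equation}
For $\alpha>0$, the two-branch factor of Eq.~\eqref{eq:factorization} is then
\begin{equation}
\frac{|1+q_{\rm exc}|^2}{|1+q_{\rm abs}|^2}
=\frac{3\,(p!\,N_p)^2\,\lambda^2}
{2\pi\,(\lambda+s/2)^{2p+2}\,\Sigma(w_{\rm exc})}\,
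\frac{e^{2\pi\nu/\kappa_-}}{\nu^{2p+1}}
\left[1+\order(\nu^{-2/3})\right].
\label{eq:mainfactor}
\end{equation}

\section{Limits, weak-MOG behavior, and observables}
\label{sec:limits}

Let $a=\nu/\kappa$. As $\lambda\to\infty$, the two resonances approach the horizon at $x\simeq\pm(s\kappa\lambda)^{-1}$. The prefactor in Eq.~\eqref{eq:mainout} tends to one, and Eqs.~\eqref{eq:Joabs} and \eqref{eq:Joexc} reproduce the large-$a$ form of the high-gap outgoing densities in Ref.~\cite{LR}. The full ratio instead becomes
\begin{equation}
\mathcal R_{\rm full}\sim\frac{3\,(p!)^2}{2\pi a^{2p+1}}\,e^{-\beta_*\nu}
\qquad(\alpha>0),
\end{equation}
however $\nu$ and $\lambda$ tend to infinity. The temperature $T_*=\hbar/(k_{\rm B}\beta_*)$ read from the exponent satisfies
\begin{equation}
\frac{T_*}{T_{\rm H}}=\frac{r_+^2}{r_+^2-r_-^2}=\frac{(1+s)^2}{4s}.
\label{eq:temperature}
\end{equation}
It does not depend on $p$, $L$, $\ell$, or $\lambda$. The ratio equals $9/8$ for $\alpha=3$ and $4/3$ for $\alpha=8$.

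The Schwarzschild case is exceptional because $\beta_*=\beta_{\rm H}$. Equations~\eqref{eq:reflection}, \eqref{eq:Jiexc}, and \eqref{eq:Joexc} give $q_{\rm exc}=\order(\nu^{-p-1/2})$, and $\Sigma=\chi^2$. For every fixed $\lambda>1$,
\begin{equation}
\mathcal R_{\rm full}=\frac{\chi^2(r_{\rm exc})}{\chi^2(r_{\rm abs})}\,
e^{-8\pi\nu}\left[1+\order(\nu^{-1}+\nu^{-p-1/2})\right],
\qquad
r_{\rm abs,exc}=\frac{2\lambda^2}{(\lambda\mp1)^2}.
\label{eq:schwarzschild}
\end{equation}
Here the leading finite-gap correction comes entirely from the gate. Within the Schwarzschild--MOG family, the full ratio thus has the Hawking exponent at high frequency if and only if $\alpha=0$.

For a weak deformation, $\beta_-=\pi\alpha^2/2+\order(\alpha^3)$. The two exponents agree to first order in $\alpha$, so the first-order expansion of Ref.~\cite{LR} cannot distinguish them. Setting Eq.~\eqref{eq:mainfactor} equal to one suggests a crossover at $\nu\sim\alpha^{-2}\ln(1/\alpha)$. This scale is only an estimate, because our error constants are not uniform as $\alpha\to0$.

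We next fix any $\nu>0$ and let $\omega\to\infty$. In terms of $\sigma=-\tau$, the integrands of $J_{\rm o}(\pm\omega)$ and $J_{\rm i}(\pm\omega)$ are $\sigma^{p+ia}B_{\rm o}e^{\mp i\omega\sigma}$ and $\sigma^pB_{\rm i}e^{\mp i\omega\sigma}$. The functions $B_{\rm o,i}$ are smooth on $[0,\infty)$ and decrease rapidly with all derivatives. Equations~\eqref{eq:endpoint} and \eqref{eq:leftend} give $B_{\rm o}(0)=N_p(sx_0)^{-ia}$ and $B_{\rm i}(0)=N_p$. For such a function and $\re\gamma>0$, the endpoint lemma \cite{Erdelyi} reads
\begin{equation}
\int_0^\infty\sigma^{\gamma-1}B(\sigma)e^{\mp i\omega\sigma}\dd\sigma
=B(0)\Gamma(\gamma)(\pm i\omega)^{-\gamma}+\order(\omega^{-\re\gamma-1}).
\label{eq:erdelyi}
\end{equation}
To check it for complex $\gamma$, subtract from $B$ the product of $e^{-\sigma}$ and a high-order Taylor polynomial of $e^\sigma B$, and integrate the remainder by parts. Applying it to both branches gives
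\begin{equation}
\mathcal R_{\rm full}=\mathcal R_\infty+\order(\omega^{-1}),
\qquad
\mathcal R_\infty=\left|\frac{e^{-\pi a/2}+W}{e^{\pi a/2}+W}\right|^2,
\qquad
W=\frac{p!\,R_\nu\,(sx_0\omega)^{ia}}{\Gamma(n+ia)}.
\label{eq:fixed}
\end{equation}
This is also the high-gap form of the near-horizon amplitudes in Ref.~\cite{LR}, here established for the exact ones. The denominator cannot vanish, because
\begin{equation}
|W|^2=|R_\nu|^2\,\frac{\sinh\pi a}{\pi a}\prod_{m=1}^p\frac{m^2}{m^2+a^2}
<\cosh^2\frac{\pi a}2 .
\end{equation}
The denominator exceeds the numerator by $4\sinh(\pi a/2)[\cosh(\pi a/2)+\re W]>0$. Hence $\mathcal R_\infty<1$, and interference never makes emission exceed absorption in this limit.

If $R_\nu\neq0$, write $W=e^{d+i\theta}$. Then $d$ is independent of the gap, $\theta=a\ln\omega+{\rm const}$, and
\begin{equation}
\mathcal R_\infty=e^{-\pi a}\,
\frac{\cosh(\pi a/2+d)+\cos\theta}{\cosh(\pi a/2-d)+\cos\theta}.
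\label{eq:periodic}
\end{equation}
This expression has period $2\pi/a$ in $\ln\omega$. It is constant only when $d=0$, and it then equals $e^{-\pi a}$. The large-gap limit is therefore $e^{-2\pi a}$ if and only if $R_\nu=0$. Related interference occurs for an atom near an accelerated mirror \cite{Svidzinsky}.

For the $s$ wave at low frequency, $1-|R_\nu|^2\simeq4r_+^2\nu^2$ \cite{DGM}, so $d=\order(a^2)$. Equation~\eqref{eq:periodic} gives
\begin{equation}
\ln\mathcal R_\infty=-\pi a+\order\left(\frac{a^3}{a^2+1+\cos\theta}\right).
\end{equation}
Outside narrow windows around $\cos\theta=-1$, the balance corresponds to twice the Hawking temperature.

A different local coupling does restore Hawking balance at fixed frequency. Let $p\geq1$ and couple to $\dd\Phi/\dd\tau$ in place of the scalar field $\Phi$, as considered for HBAR in Ref.~\cite{Das}. The outgoing integrand then begins with a nonzero multiple of $\sigma^{p-1+ia}$, while the reflected one remains $\sigma^p$ times a smooth function. Equation~\eqref{eq:erdelyi} gives $q_{\rm exc,abs}=\order(1/\omega)$ and $\mathcal R_{\rm full}=e^{-2\pi a}+\order(1/\omega)$.

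Table~\ref{tab:validity} collects the ranges in which the monopole results have been derived.

\begin{table}[h]
\caption{Ranges of validity. The detector starts from rest at infinity, and $\alpha$, $\ell$, $p$, and $L$ are fixed.}
\label{tab:validity}
\begin{ruledtabular}
\begin{tabular}{llll}
Quantity & Background & Limit & Range\\ \hline
Excitation density, Eq.~\eqref{eq:mainexc} & $\alpha>0$ & $\nu\to\infty$ & uniform in $\omega\geq0$\\
Full ratio, Eq.~\eqref{eq:mainfull} & $\alpha>0$ & $\nu\to\infty$ & uniform in $\omega/\nu\geq\lambda_0>1$\\
Outgoing ratio, Eq.~\eqref{eq:mainout} & $\alpha\geq0$ & $\nu\to\infty$ & fixed $\omega/\nu>\max(1,s/2)$\\
Two-branch factor, Eq.~\eqref{eq:mainfactor} & $\alpha>0$ & $\nu\to\infty$ & fixed $\omega/\nu>\max(1,s/2)$\\
Full ratio, Eq.~\eqref{eq:schwarzschild} & $\alpha=0$ & $\nu\to\infty$ & fixed $\omega/\nu>1$\\
Full ratio, Eq.~\eqref{eq:fixed} & $\alpha\geq0$ & $\omega\to\infty$ & fixed $\nu>0$\\
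\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion and conclusion}
\label{sec:discussion}

Two exponentially small amplitudes compete in the excitation channel. The outgoing branch is suppressed by $e^{-\beta_{\rm H}\nu/2}$. The reflected branch is suppressed only by $R_\nu\propto e^{-\beta_*\nu/2}$, because the gate ends at the horizon with a finite-order zero and so couples to a regular wave with power-law strength. An inner horizon makes $\beta_*$ smaller than $\beta_{\rm H}$, and the reflected branch then dominates. No signal from the interior is involved, since the inner horizon enters only through analytic continuation of exterior functions.

The two ratios answer different experimental questions. A packet built from $\psi_\infty$ emerges from the past horizon, and its reflected part falls back in. This is the channel of Ref.~\cite{LR}, usually called the up mode \cite{FrolovNovikov}. A packet built from $\psi_{\rm o}/A^{\rm o*}$ ends entirely at future null infinity. For a detector coupled to all radial channels, the density for emitting a quantum that escapes is therefore $\mathcal K_\nu(1-|R_\nu|^2)|J_{\rm o}(-\omega)|^2$. By Eq.~\eqref{eq:Joexc}, escaping radiation keeps the Hawking exponent at finite $\omega/\nu$. The excess in Eq.~\eqref{eq:mainexc} comes from the overlap of the up mode with quanta that enter the hole. Accordingly, $T_*$ describes detailed balance in that channel and is not the temperature of a flux at infinity.

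The derivation is first order in the coupling and treats the worldline as fixed, so $\hbar\omega$ and $\hbar\nu$ must remain small compared with the detector mass. The high-frequency results use the analyticity of the gate. Nonanalytic switching in the exterior can add transients that exceed these exponentially small probabilities. We have not treated other release energies, sums over $\ell$, or the joint limit $\alpha\to0$, $\nu\to\infty$. At intermediate frequencies, Eq.~\eqref{eq:fixed} still requires the value of $R_\nu$.

Within this scope, Eqs.~\eqref{eq:mainfull}, \eqref{eq:mainout}, and \eqref{eq:mainfactor} evaluate every factor of Eq.~\eqref{eq:factorization} at high frequency. The Hawking exponent of the outgoing ratio survives without the near-horizon, adiabatic, or high-gap approximations. The branch-isolation condition needed to transfer it to the full response fails for every $\alpha>0$, and the full response follows the higher temperature in Eq.~\eqref{eq:temperature}.

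\section*{Data availability}
All results are analytic. No data or numerical computations were used.

\end{document}
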